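\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ubest}{U_{\mathrm{best}}}
\newcommand{\Ubin}{U_{\mathrm{bin}}}
\newcommand{\Uadd}{U_{\mathrm{add}}}
\allowdisplaybreaks

\title{Optimal Democratic Fairness for Groups with Approval Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When indivisible goods are divided among groups, democratic fairness asks that a large fraction of every group find the outcome fair.
The best attainable fraction was left open by Segal-Halevi and Suksompong, even for two groups.
We show that for $k$ groups with approval preferences and every $c\ge Ck$, where $C$ is an absolute constant, the $1$-out-of-$c$ maximin share can be given to a $\big(1-(1-1/k)^c\big)$-fraction of each group, and that this is exactly optimal.
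We also determine the best factor by which the corresponding guarantee for receiving an approved good must be weakened if one allocation is to serve all thresholds $c$.
\end{abstract}

\section{Introduction}

Resources are often allocated to groups rather than to individuals.
An estate may be divided among families, equipment among departments, and public facilities among neighborhoods.
In each case, the members of a group share the same bundle, although they may disagree about its value.

Such disagreement can make it impossible to satisfy every member of a large group.
This motivates \emph{democratic fairness}, which was proposed for cake cutting by \citet{SN19} and developed for indivisible goods by \citet{SS19}.
Here, one fixes an individual fairness criterion and seeks an allocation that leaves only a small fraction of each group unhappy.
Two criteria are central to the latter work.
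Under \emph{$1$-of-best-$c$ fairness}, an agent is happy if her group receives one of her $c$ favorite goods.
Under the stronger \emph{$1$-out-of-$c$ maximin share} criterion \citep{Bud11}, she requires the value that she could secure by splitting the goods into $c$ bundles and taking the worst one.

Random allocation suggests a natural target.
If each good goes to one of $k$ groups uniformly at random, an agent misses all of her $c$ favorite goods with probability $(1-1/k)^c$.
It is easy to find an allocation that does this well on average over the groups, but the average says little about the worst group.
For example, suppose that there are three goods and two groups, and that in each group, every pair of goods is approved by one agent.
A random allocation leaves a quarter of each group without an approved good in expectation.
Yet every allocation gives some group at most one good, and at least a third of that group then receives nothing that it approves.

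\citet{SS19} showed that an unhappy fraction of $(1-1/k)^c$ cannot be avoided in general.
For two groups with approval preferences, their protocols achieve $2^{1-c}$ for the maximin share and $2/(2^c+1)$ for $1$-of-best-$c$ fairness, leaving a gap of roughly a factor of two.
For $k$ groups, they achieve $2^{-(c-k+1)/(k-1)}$ for $1$-of-best-$c$ fairness, and when $k\ge3$ the gap is exponential in $c$.
We close these gaps for all $c$ above a constant multiple of $k$.

\subsection{Overview of Results}

In Section~\ref{sec:single}, we fix the threshold $c$.
We begin with the lower bound $(1-1/k)^c$, and observe that it cannot be attained when $c\le 2k-2$.
A moving-knife argument then comes within a factor of $e$ of this bound for $1$-of-best-$c$ fairness, and within a factor of $O(c/k)$ for the maximin share with arbitrary additive valuations.

For approval preferences, one might expect indivisibility to force some loss for every $c$.
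Our main result, Theorem~\ref{thm:main}, shows otherwise.
There is an absolute constant $C$ such that whenever $c\ge Ck$, some allocation gives the $1$-out-of-$c$ maximin share to all but a $(1-1/k)^c$-fraction of every group.
The groups may differ arbitrarily in their sizes and preferences, and the bound has no error term.
This determines the optimal guarantee for both criteria, and the condition on $c$ is necessary up to the value of $C$.

In Section~\ref{sec:all}, we seek one allocation that gives an approved good to most agents who approve at least $c$ goods, for every $c$ at once.
This turns out to have a price: the bound $(1-1/k)^c$ must be multiplied by $(k/(k-1))^{k-1}$, even for large thresholds, and this factor suffices.
The upper bound in that section uses a recent theorem of \citet{Ling26}; none of the results in Section~\ref{sec:single} depends on it.

\subsection{Additional Discussion}

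When all groups have the same preferences, $1$-of-best-$c$ fairness becomes a \emph{judicious partition} problem, in which the vertices of a $c$-uniform hypergraph must be split into $k$ classes that each meet many edges.
\citet{BS02} conjectured that the fraction $1-(1-1/k)^c$ is attainable up to an error that vanishes as the number of edges grows, and \citet{ST20} proved this for $c=k=3$.
Our problem is more demanding, as each class is evaluated on its own hypergraph and edges may have arbitrary multiplicities.
In particular, there may be only a few distinct edges, so an error term cannot absorb the effect of a few important goods.

Indeed, for two identical groups with fewer than $2^c$ members each, Theorem~\ref{thm:main} says that the hypergraph is two-colorable, which is already beyond the reach of the union bound.
The literature on this ``Property~B'' problem repairs a random coloring, using the fact that two edges rarely need the same vertex in opposite colors \citep{Beck78,RS00,CK15}.
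We borrow this idea.
The additional difficulty is that the margin available for paying for repairs can be arbitrarily small, so we must bound their cost by a small multiple of that margin rather than by a small constant.

The question in Section~\ref{sec:all} has a counterpart in voting.
\citet{HPS25} showed that one candidate can give the optimal guarantee to flexible voters for all flexibility thresholds, by weighting each voter inversely to the probability that she disapproves a random candidate.
We use their weighting argument, together with the connection between fair division and rainbow matchings identified by \citet{BFHN24}.

\section{Guarantees for a Single Threshold}
\label{sec:single}

\subsection{Preliminaries}

Let $[k]:=\{1,\dots,k\}$.
There is a finite set $M$ of goods, and there are $k\ge2$ groups $N_1,\dots,N_k$ of positive sizes $n_1,\dots,n_k$.
An allocation partitions $M$ into one bundle for each group.
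Each agent has a nonnegative additive valuation.
Her \emph{$1$-out-of-$c$ maximin share} is the largest $x$ such that $M$ can be partitioned into $c$ bundles, each worth at least $x$ to her.
An agent $b$ has \emph{approval preferences} (or a \emph{binary} valuation) if she values the goods in some set $A_b$ at $1$ and all others at $0$; her share is then $\lfloor |A_b|/c\rfloor$.
A bundle \emph{misses} $b$ if it is disjoint from $A_b$.

Call an agent \emph{unhappy} if her group's bundle is worth less than her share.
Let $\Uadd(k,c)$ be the smallest $r$ such that every instance with $k$ groups has an allocation in which at most an $r$-fraction of each group is unhappy.
Define $\Ubin(k,c)$ in the same way for approval preferences, and $\Ubest(k,c)$ for instances in which every agent approves exactly $c$ goods.
The last quantity is the optimal guarantee for $1$-of-best-$c$ fairness, since we may let each agent approve her $c$ favorite goods.
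Clearly,
\[
\Ubest(k,c)\le \Ubin(k,c)\le \Uadd(k,c).
\]
All logarithms are natural, and $\log^+x:=\max\{\log x,0\}$.

\subsection{Lower Bound}

The first statement below is due to \citet{SS19}; we include a proof because it also yields the second.

\begin{theorem}\label{thm:lower}
For all $k$ and $c$, we have $\Ubest(k,c)\ge(1-1/k)^c$.
The inequality is strict if $c\le 2k-2$.
\end{theorem}

\begin{proof}
Take $m=\ell k-1$ goods for a large integer $\ell$, and let each group contain one agent for every set of $c$ goods.
Some group receives at most $\ell-1$ goods, so its unhappy fraction is at least
\[
\frac{\binom{m-\ell+1}{c}}{\binom mc}
=\Big(1-\frac1k\Big)^c\prod_{a=0}^{c-1}\Big(1+\frac{1-a/(k-1)}{m-a}\Big)
=\Big(1-\frac1k\Big)^c\Big(1+\frac{c(2k-1-c)}{2(k-1)m}+O(m^{-2})\Big).
\]
Both statements follow by letting $\ell$ grow with $k$ and $c$ fixed.
\end{proof}

\subsection{Moving-Knife Guarantees}

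Suppose that the goods are lined up in a random order and the groups take turns, each collecting goods until it is content.
Intuitively, this can succeed if the expected demands add up to less than the supply.

To make this precise, call a family $\F\subseteq2^P$ \emph{monotone} if it is closed under taking supersets.
Let $P_t$ contain each element of $P$ independently with probability $t$, and define
\[
\theta(\F):=\int_0^1\Pr[P_t\notin\F]\,dt.
\]
If the elements of $P$ arrive at independent uniform times in $[0,1]$, then $\theta(\F)$ is the expected time at which the arrivals first form a member of $\F$ (taken to be $1$ if they never do).
The following lemma restates an inequality of \citet{FK18}.
A short proof appears in Appendix~\ref{app}, together with the other proofs that we defer.

\begin{lemma}\label{lem:knife}
If $\F_1,\dots,\F_k\subseteq2^P$ are monotone and $\sum_i\theta(\F_i)<1$, then there are pairwise disjoint sets $Q_1\in\F_1,\dots,Q_k\in\F_k$.
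\end{lemma}

This already gives the correct exponential rate.

\begin{theorem}\label{thm:knife}
For all $c\ge k$, we have $\Ubest(k,c)\le e(1-1/k)^c$ and $\Uadd(k,c)\le \frac{e^2c}{k-1}(1-1/k)^c$.
\end{theorem}

\begin{proof}
Suppose that for some $A\ge1$ and $\kappa\in(0,1]$, every agent is unhappy with the random bundle $M_t$ with probability at most $A(1-\kappa t)^c$, for all $t\in[0,1]$.
We claim that the fraction $r:=A(1+1/c)^c(1-\kappa/k)^c$ is attainable.
We may assume that $r<1$, so that $A(1-\kappa t_0)^c=r$ for some $t_0\in(0,1/k)$.
Let $\F_i$ consist of the bundles that leave at most an $r$-fraction of $N_i$ unhappy.
By Markov's inequality,
\[
\theta(\F_i)<t_0+\int_{t_0}^{1/\kappa}\Big(\frac{1-\kappa t}{1-\kappa t_0}\Big)^c dt
=t_0+\frac{1-\kappa t_0}{\kappa(c+1)}=\frac1k,
\]
and Lemma~\ref{lem:knife} proves the claim.
The first bound is the case $A=\kappa=1$.

For the second bound, consider an agent with a positive share, and scale her valuation $v$ so that the share is $1$.
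Let $z:=(k-1)/c$.
Since $(1-t+tx)(1-t+ty)\le1-t+txy$ for $x,y\in[0,1]$, each bundle $B$ of her maximin partition satisfies $\E[z^{v(M_t\cap B)}]\le1-t+tz$.
Hence $\Pr[v(M_t)<1]\le z^{-1}(1-(1-z)t)^c$.
We apply the claim with $A=1/z$ and $\kappa=1-z$, noting that $1-\kappa/k=(1-1/k)(1+1/c)$.
\end{proof}

\subsection{Optimal Guarantee}
\label{sec:optimal}

We now show that for approval preferences, the lower bound is exactly right once $c/k$ is large.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $k\ge2$ and $c\ge Ck$,
\[
\Ubest(k,c)=\Ubin(k,c)=\Big(1-\frac1k\Big)^c.
\]
\end{theorem}

To see what needs to be done, consider a group that collects random goods until its unhappy fraction is at most $(1-1/k)^c$.
Two effects influence its expected demand.
Fluctuations help, because the remaining demand is a concave (logarithmic) function of the current unhappy fraction.
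On the other hand, the last good overshoots the target, and the excess is wasted.
The waste can exceed the gain when some good happens to become very important to the group.
However, such a good is unlikely to be important to the other groups as well.
We therefore let groups claim goods of this kind before the knife starts moving, provided that their benefit is much larger than the expected harm to others.

Fix an instance with approval preferences.
Let $K:=10^6$ and $L:=240$, and assume from now on that $c\ge10Kk$.
Define $\tau$ and $p$ by
\[
1-\tau=(1-1/k)e^{2/c}\qquad\text{and}\qquad p=1-k\tau,
\]
so that $\frac1{2k}\le\tau<\frac1k$.
For each agent $b$, let $t_b:=\lfloor|A_b|/c\rfloor$; by discarding approvals, we may assume that $|A_b|=t_bc$.
Call $b$ \emph{simple} if $t_b=1$, and let $\alpha_i$ be the fraction of $N_i$ that is not simple.
Give each agent $b\in N_i$ the \emph{mass}
\[
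w_b:=\frac{1}{n_i(1-\tau)^c}.
\]
Our goal is an allocation in which the unhappy agents of each group have total mass at most $e^{-2}$.

\paragraph{Initial bundles and marks.}
Independently for each good, place it in the initial bundle $S_i$ with probability $\tau$ for each $i\in[k]$, and in a common \emph{pool} with the remaining probability $p$.
Given these choices, draw independent \emph{marks} $\xi_{ij}$, where $\xi_{ij}$ is uniform on $[0,\tau]$ if $j\in S_i$, on $(\tau,\tau+p]$ if $j$ is in the pool, and on $(\tau+p,1]$ otherwise.
For each fixed $i$, the marks $(\xi_{ij})_{j\in M}$ are then, unconditionally, independent and uniform on $[0,1]$.

\paragraph{Offers and prices.}
During the time interval $[0,K]$, each good is \emph{offered} to each group at the points of a Poisson process of rate $1/c$.
These processes are independent of each other and of the marks.
For a simple agent $b\in N_\ell$, a good $j\in A_b$, and a time $s$, let $\sigma_{bj}(s)$ be the smallest mark $\xi_{\ell j'}$ among the goods $j'\in A_b\setminus\{j\}$ that have not been offered to any group before $s$, or $1$ if there is no such good.
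Writing $\sigma$ for $\sigma_{bj}(s)$, set
\[
H_{bj}(s):=\big(1+c(\sigma-\tau)\big)\cdot\I[\sigma>\tau]\cdot
\I\big[\xi_{\ell j}<\sigma\text{, or $j$ was offered to $\ell$ before $s$}\big].
\]
This will bound the harm to $b$ if another group takes $j$ at time $s$.
Let $\G_i$ denote the information consisting of $S_i$ and all offers.
The \emph{price} of $j$ for group $i$ is
\[
\pi_{ij}(s):=\E\Bigg[\sum_{\ell\ne i}\ \sum_{\text{simple }b\in N_\ell:\,j\in A_b}w_bH_{bj}(s)\ \Bigg|\ \G_i\Bigg].
\]
It is nondecreasing in $s$, and depends only on $S_i$ and the offers before $s$.

\paragraph{Claims.}
Let $\eta_{ij}(s)$ be the mass of the simple agents in $N_i$ who approve $j$ and are missed both by $S_i$ and by the goods that $i$ has claimed before $s$.
When $j$ is offered to $i$ at time $s$, the group \emph{claims} it if and only if
\[
\eta_{ij}(s)>L\,\pi_{ij}(s).
\]
A group may claim a good that another group holds or has already claimed, and every claimed good goes to its last claimant.
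Note that the set $Z_i$ of goods that $i$ claims is determined by $\G_i$.

\paragraph{Demands.}
For $u\in[\tau,1)$, let $B_i(u)$ consist of the goods last claimed by $i$ together with the never-claimed goods $j$ with $\xi_{ij}\le u$.
The \emph{demand} $u_i$ is the smallest $u$ for which $B_i(u)$ leaves an unhappy mass of at most $e^{-2}$ in $N_i$, or $1$ if there is no such $u$.

\medskip
We will show that $\sum_i\E[u_i]<1$.
Let $X_i$ and $Y_i$ be the masses of the simple agents in $N_i$ missed by $S_i$ and by $S_i\cup Z_i$, respectively, so that $\E[X_i]=1-\alpha_i$.
With $\varphi(x):=\min\{(x-1)^2,|x-1|\}$, the gains from claims and from fluctuations are measured by
\[
g_i:=\E[X_i-Y_i]\qquad\text{and}\qquad\gamma_i:=\E[\varphi(X_i)].
\]
There are also two losses.
The overshoot is governed by
\[
V_i:=\I[Y_i\le8]\cdot\frac1c\sum_{j\in M}\eta_{ij}(K)^2.
\]
For the second loss, let $\widetilde B_i(u):=Z_i\cup\{j:\xi_{ij}\le u\}$ be the bundle that $i$ would have if no other group made claims.
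Call $b\in N_i$ \emph{exceptional} if, for some $u\in[\tau,1)$, she is unhappy with $B_i(u)$ but is not a simple agent missed by $\widetilde B_i(u)$.
Agents with $t_b=0$ are never exceptional.
For $t_b\ge1$, let $\sigma_b$ be the $t_b$-th smallest mark $\xi_{ij}$ among the never-claimed goods in $A_b$, or $1$ if there are fewer than $t_b$ such goods.
If $b$ is unhappy with $B_i(u)$, then $\sigma_b>u$.
Define
\[
\Gamma_i:=\sum_{\text{exceptional }b\in N_i}w_b\big(1+c(\sigma_b-\tau)\big).
\]

The first lemma accounts for the demand of a group, and the next two show that the losses are small compared to the gains.

\begin{lemma}\label{lem:demand}
For every $i$,
\[
\frac{ck}{k-1}\Big(\E[u_i]-\frac1k\Big)\le-\alpha_i-\frac{g_i}2-\frac{\gamma_i}4+3\cdot10^4\,\E[V_i]+60\,\E[\Gamma_i].
\]
\end{lemma}

\begin{lemma}\label{lem:harm}
$\displaystyle\sum_i\E[\Gamma_i]\le\frac1L\sum_ig_i+20e^{-c/(10k)}\sum_i\alpha_i$.
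\end{lemma}

\begin{lemma}\label{lem:overshoot}
$\displaystyle\sum_i\E[V_i]\le\frac8K\sum_ig_i+5120Le^{2K}\Big(\frac kc\Big)^{1/4}\sum_i\gamma_i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:lower}, only the upper bound on $\Ubin$ remains.
Sum Lemma~\ref{lem:demand} over $i$, and substitute the bounds from Lemmas~\ref{lem:harm} and~\ref{lem:overshoot}.
The coefficient of $\sum_ig_i$ is $-0.5+0.24+0.25<0$.
If $c/k$ exceeds a sufficiently large absolute constant, the coefficients of $\sum_i\alpha_i$ and $\sum_i\gamma_i$ are negative as well.
Moreover, $\gamma_i>0$, because with positive probability $S_i=M$ and so $X_i=0$.
It follows that $\sum_i\E[u_i]<1$.

Condition on the initial bundles and the offers.
This determines the bundles $B_i(\tau)$ and the set $P$ of never-claimed goods in the pool, and these $k+1$ sets are pairwise disjoint.
Let $\F_i$ be the monotone family of sets $Q\subseteq P$ such that $B_i(\tau)\cup Q$ leaves an unhappy mass of at most $e^{-2}$ in $N_i$.
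The numbers $(\xi_{ij}-\tau)/p$ for $j\in P$ are conditionally independent and uniform on $[0,1]$, so $\theta(\F_i)$ is the conditional expectation of $\min\{(u_i-\tau)/p,1\}$.
Therefore,
\[
\E\Big[\sum_i\theta(\F_i)\Big]\le\frac{\sum_i\E[u_i]-k\tau}{p}<1.
\]
Fix an outcome with $\sum_i\theta(\F_i)<1$, and take disjoint sets $Q_i\in\F_i$ from Lemma~\ref{lem:knife}.
Give $B_i(\tau)\cup Q_i$ to group $i$, and distribute any remaining goods arbitrarily.
The unhappy fraction of each group is at most $e^{-2}(1-\tau)^c=(1-1/k)^c$.
\end{proof}

\section{Guarantees for All Thresholds}
\label{sec:all}

\subsection{Preliminaries}

The allocation in Theorem~\ref{thm:main} depends on $c$.
When agents approve different numbers of goods, we may prefer one allocation whose guarantee improves with the size of the approval set.
For an instance with approval preferences, say that an allocation is \emph{$\rho$-competitive at $c$} if, in every group, the agents who approve at least $c$ goods and are missed by the group's bundle make up at most a $\rho(1-1/k)^c$-fraction of the group.
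Theorem~\ref{thm:main} provides a $1$-competitive allocation at any single $c\ge Ck$.
Let
\[
\rho_k:=\Big(\frac k{k-1}\Big)^{k-1},
\]
which equals $2$ for two groups and increases to $e$ as $k$ grows.

\subsection{Lower Bound}

Two thresholds, however large, can already be in conflict.

\begin{theorem}\label{thm:all-lower}
For every $0<\rho<\rho_k$ and $c\ge k$, there exist $c'>c$ and an instance in which no allocation is $\rho$-competitive at both $c$ and $c'$.
\end{theorem}

\begin{proof}
Since $\rho_k(1-1/k)^c=(1-1/k)^{c-k+1}$, we can choose a rational $\delta\in(0,1/k^2)$, and then $c'>c$, such that
\[
(1-\delta)\Big(1-\frac1k-k\delta\Big)^{c-k+1}>\rho\Big(1-\frac1k\Big)^c
\quad\text{and}\quad
\delta\Big(1-\frac1k+\delta\Big)^{c'}>\rho\Big(1-\frac1k\Big)^{c'}.
\]
Take $k-1$ special goods and a large number $m$ of ordinary goods.
In each group, a $(1-\delta)$-fraction of the agents approve all special goods and $c-k+1$ ordinary goods, while the others approve $c'$ ordinary goods.
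Within each type, all possible approval sets occur equally often.

If some group receives fewer than $(1/k-\delta)m$ ordinary goods, then for large $m$, the second inequality shows that the allocation is not $\rho$-competitive at $c'$.
Otherwise, every group receives at most $(1/k+k\delta)m$ ordinary goods.
Some group receives no special good, so for large $m$, the first inequality shows that the allocation is not $\rho$-competitive at $c$.
\end{proof}

\subsection{Optimal Guarantee}

To match this bound, we use the following result on the rainbow Erd\H{o}s matching conjecture.
It is from a recent preprint, and its proof is partly computer-assisted.

\begin{theorem}[{\citealp[Theorem~1.2]{Ling26}}]\label{thm:ling}
There is a constant $K_0$ with the following property.
Let $r,k\ge2$ satisfy $r+k\ge K_0$, and let $n\ge rk$.
If $\mathcal H_1,\dots,\mathcal H_k$ are families of $r$-element subsets of $[n]$ from which one cannot choose pairwise disjoint members, one from each family, then
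\[
\min_i|\mathcal H_i|\le\max\Big\{\binom{rk-1}r,\ \binom nr-\binom{n-k+1}r\Big\}.
\]
\end{theorem}

\begin{theorem}\label{thm:all-upper}
Every instance with approval preferences has an allocation that is $\rho_k$-competitive at all $c\ge1$.
\end{theorem}

\begin{proof}
As in \citet{HPS25}, we weight agents inversely to their probability of being missed.
Let the penalty of a bundle for group $i$ be the sum of $(1-1/k)^{-|A_b|}/n_i$ over the agents $b\in N_i$ whom it misses, and let $\F_i$ be the monotone family of bundles with penalty at most $\rho_k$.
A missed agent with at least $c$ approvals contributes at least $(1-1/k)^{-c}/n_i$.
It therefore suffices to find pairwise disjoint members of $\F_1,\dots,\F_k$.

The expected penalty of $M_{1/k}$ is $1$, so $\Pr[M_{1/k}\notin\F_i]<1/\rho_k=(1-1/k)^{k-1}$.
By continuity, there is a rational $t\in(0,1/k)$ with $\Pr[M_t\in\F_i]>1-(1-t)^{k-1}$ for all $i$.
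We pass to uniform families in the standard way.
Embed $M$ in $[n]$, put $r=tn$, and let $\mathcal H_i$ consist of the $r$-element sets whose intersection with $M$ lies in $\F_i$.
As $n$ grows, $|\mathcal H_i|/\binom nr$ tends to $\Pr[M_t\in\F_i]$.
After division by $\binom nr$, the first term in Theorem~\ref{thm:ling} is at most $(kt)^r\to0$, and the second tends to $1-(1-t)^{k-1}$.
Hence, for large $n$, the families $\mathcal H_i$ have pairwise disjoint members, and we intersect these with $M$.
\end{proof}

\section{Discussion}

We have shown that when $c$ is large relative to the number of groups, a single allocation can give every group the guarantee that a random allocation provides only in expectation.
Unlike in approval voting, the optimal guarantees for different thresholds are not simultaneously attainable, and we have identified the factor that is lost.

Our proof yields an enormous constant $C$, and it does not determine the exact guarantee for $c<Ck$.
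In that range, Theorem~\ref{thm:knife} determines $\Ubest(k,c)$ up to a factor of $e$.
In view of Theorem~\ref{thm:lower}, it is natural to ask whether $c\ge(2+o(1))k$ suffices as $k$ grows.
It also remains open to determine $\Uadd(k,c)$ exactly, and to find the allocation of Theorem~\ref{thm:main} in polynomial time.

\appendix

\section{Omitted Proofs}
\label{app}

\subsection{Proof of Lemma~\ref{lem:knife}}

Let $m=|P|$, and order $P$ uniformly at random.
Let $d(\F)$ be the expected number of prefixes, of lengths $0,\dots,m$, that do not belong to $\F$.
Since $\int_0^1t^a(1-t)^{m-a}\,dt=1/\big((m+1)\binom ma\big)$, we have $d(\F)=(m+1)\theta(\F)$.
The hypothesis thus reads $\sum_id(\F_i)<m+1$, and in particular it implies that $P\in\F_i$ for all $i$.

We use induction on $m$.
If every family contains $\emptyset$, we are done.
Otherwise, say $\emptyset\notin\F_1$, so $m\ge1$.
Choose $j\in P$ uniformly at random, and define families on $P\setminus\{j\}$ by $\F_1':=\{Q:Q\cup\{j\}\in\F_1\}$ and $\F_i':=\{Q:Q\in\F_i\}$ for $i>1$.
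Viewing $j$ as the first element of the order gives $\E[d(\F_1')]=d(\F_1)-1$.
Viewing it as the last element gives $\E[d(\F_i')]=d(\F_i)$ for $i>1$.
Hence $\sum_id(\F_i')<m$ for some $j$.
Apply the induction hypothesis, and add $j$ to the first set. \qed

\subsection{Proof of Lemma~\ref{lem:demand}}

We first study a single group that collects goods at random.
Consider a finite collection of $c$-element sets of goods with nonnegative weights.
Each good arrives at an independent exponential time of rate $1/c$.
Let $f(t)$ be the weight of the sets in which no good has arrived by time $t$, and let $T(y):=\min\{t\ge0:f(t)\le y\}$.
Let $d_j$ be the weight of the sets containing $j$, and put $v:=\frac1c\sum_jd_j^2$.
Parts (b) and (c) below are analogs of the inequalities of \citet{King64} and \citet{Lor70} for random walks.

\begin{lemma}\label{lem:clock}
The following statements hold.
\begin{enumerate}
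\item[(a)] $\E[T(y)]\le\log^+(f(0)/y)+1$ for all $y>0$.
\item[(b)] For each $y\ge1/2$, there is a random variable $W_y\ge0$ with $\E[W_y]\le2v$ such that $T(y')\le T(y)+4(y-y'+W_y)$ for all $y'\in[1/2,y]$ simultaneously.
\item[(c)] $\E[T(1)]\le\log^+f(0)+(4+8f(0))v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by integrating $\Pr[T(y)>t]\le\min\{1,f(0)e^{-t}/y\}$.

For the other parts, we may assume that $v>0$.
Let $d_j(t)\le d_j$ be the weight of the sets that are counted in $f(t)$ and contain $j$.
Then $\sum_jd_j(t)=cf(t)$, and for each $j$, the process $f$ drops by $d_j(t)$ at rate $1/c$.

For (b), put $\lambda:=1/(2v)$.
While $f(t)>1/2$, the drift of $\exp(\lambda(f(t)+t/4))$ equals its current value times
\[
\frac\lambda4+\frac1c\sum_j\big(e^{-\lambda d_j(t)}-1\big)\le\frac\lambda4-\lambda f(t)+\frac{\lambda^2v}2\le0.
\]
This process is therefore a supermartingale between $T(y)$ and $T(1/2)$.
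Define
\[
W_y:=\sup_{T(y)\le t\le T(1/2)}\Big(f(t)-f(T(y))+\frac{t-T(y)}4\Big).
\]
The maximal inequality for nonnegative supermartingales gives $\Pr[W_y>x]\le e^{-\lambda x}$, so $\E[W_y]\le2v$.
If $T(y)\le t<T(y')$, then $f(t)>y'$ and $f(T(y))\le y$, so $t-T(y)<4(y-y'+W_y)$.
This proves (b).

For (c), assume that $f(0)>1$, since otherwise $T(1)=0$.
Call $d_j(t-)/f(t-)$ the relative size of a drop caused by $j$ at time $t$.
Relative sizes accumulate at expected rate $\frac1c\sum_jd_j(t)/f(t)=1$, so $\E[T(1)]$ equals the expected sum of the relative sizes of all drops up to and including time $T(1)$.
Since $x\le-\log(1-x)$, the drops before the last one contribute at most $\log f(0)$.
If the last drop is caused by $j$, its relative size is at most $d_j$, and $j$ arrives during $(T(1+d_j),T(1)]$.
The endpoints of this interval are stopping times, so by (b), such an arrival has probability at most
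\[
\frac1c\,\E[T(1)-T(1+d_j)]\le\frac{4d_j+8v}c.
\]
The last drop thus contributes at most $\sum_jd_j(4d_j+8v)/c=(4+8f(0))v$ in expectation.
\end{proof}

Now fix $i$ and condition on $\G_i$.
Let $u(t):=1-(1-\tau)e^{-t/c}$, and let $f(t)$ be $e^2$ times the mass of the simple agents in $N_i$ missed by $\widetilde B_i(u(t))$.
The set $Z_i$ is fixed, and the marks $\xi_{ij}$ for $j\notin S_i$ are independent and uniform on $(\tau,1]$.
Hence Lemma~\ref{lem:clock} applies, with $f(0)=e^2Y_i$ and $d_j=e^2\eta_{ij}(K)$.

Let $z\le e^2\Gamma_i$ be $e^2$ times the mass of the exceptional agents in $N_i$.
We claim that
\begin{equation}\label{eq:ui}
u_i\le u(T(y))+2e^2\Gamma_i/c\qquad\text{for both } y=1/2\text{ and }y=\max\{1-z,1/2\}.
\end{equation}
Indeed, an agent who is unhappy with $B_i(u)$ is either a simple agent missed by $\widetilde B_i(u)$, or an exceptional agent with $\sigma_b>u$.
If $z\le1/2$, this gives $u_i\le u(T(1-z))$.
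In all cases, for $u(T(1/2))\le u<u_i$, the exceptional agents with $\sigma_b>u$ have mass greater than $e^{-2}/2$.
The integral of their mass over $u\ge\tau$ is at most $\Gamma_i/c$, which proves \eqref{eq:ui}.

The function $u(t)$ is concave, with $u(2)=1/k$ and $u'(2)=\frac{k-1}{ck}$.
Writing $\Delta:=\frac{ck}{k-1}(u_i-\frac1k)$, we obtain $\Delta\le T(y)-2+4e^2\Gamma_i$ for both values of $y$.

Suppose that $Y_i\le8$, so that $f(0)\le 8e^2<60$ and $v=e^4V_i$.
Lemma~\ref{lem:clock}(b) holds for all levels at once, so we may apply it to the random level $\max\{1-z,1/2\}$.
This gives $\Delta\le T(1)+4W_1-2+60\Gamma_i$.
By parts (b) and (c), and since $492e^4<3\cdot10^4$,
\[
\E[\Delta\mid\G_i]\le\max\{\log Y_i,-2\}+3\cdot10^4\,V_i+60\,\E[\Gamma_i\mid\G_i].
\]
If instead $Y_i>8$, we use $y=1/2$ and part (a) to get $\E[\Delta\mid\G_i]\le\log Y_i+2+60\,\E[\Gamma_i\mid\G_i]$.

Let $\Psi(x):=\max\{\log x,-2\}$ for $0\le x\le8$ and $\Psi(x):=\log x+2$ for $x>8$.
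We have shown that
\[
\E[\Delta]\le\E[\Psi(Y_i)]+3\cdot10^4\,\E[V_i]+60\,\E[\Gamma_i].
\]
Next, $\Psi(x)\le x-1-\varphi(x)/4$ for all $x\ge0$.
This is immediate for $x\le e^{-2}$.
For $e^{-2}\le x\le8$, it follows from $\log x\le x-1-\frac{(x-1)^2}{2\max\{1,x\}}$, and for $x>8$, from $\log x+2\le\frac34(x-1)$.
Finally, $\E[Y_i]=1-\alpha_i-g_i$, and $\E[\varphi(Y_i)]\ge\gamma_i-2g_i$ because $\varphi$ is $2$-Lipschitz.
Hence $\E[\Psi(Y_i)]\le-\alpha_i-g_i/2-\gamma_i/4$, as required. \qed

\subsection{Proof of Lemma~\ref{lem:harm}}

First, let $b\in N_\ell$ be simple and exceptional.
For some $u\in[\tau,1)$, the set $A_b$ meets $\widetilde B_\ell(u)$ but not $B_\ell(u)$.
Hence $\sigma_b>u$, and the set
\[
R:=\{j\in A_b:\xi_{\ell j}<\sigma_b\text{ or }j\in Z_\ell\}
\]
is nonempty.
Every good in $R$ has been claimed, and its last claimant is not $\ell$.
Consider the latest of all claims on goods in $R$, say by group $i\ne\ell$ on good $j$ at time $s$.
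All other goods in $R$ were offered before $s$, so $\sigma_{bj}(s)\ge\sigma_b>\tau$.
Moreover, either $\xi_{\ell j}<\sigma_b\le\sigma_{bj}(s)$, or $j\in Z_\ell$, in which case $j$ was offered to $\ell$ before $s$.
It follows that $1+c(\sigma_b-\tau)\le H_{bj}(s)$.

The contribution of simple agents to $\sum_\ell\Gamma_\ell$ is therefore at most
\[
\sum_i\ \sum_{\text{claims }(j,s)\text{ of }i}\ \sum_{\ell\ne i}\ \sum_{\text{simple }b\in N_\ell:\,j\in A_b}w_bH_{bj}(s).
\]
The claims of $i$ are determined by $\G_i$.
The conditional expectation of the $i$-th term given $\G_i$ is thus the sum of $\pi_{ij}(s)$ over these claims.
By the claiming rule, this is at most $1/L$ times the sum of $\eta_{ij}(s)$ over them, which equals $X_i-Y_i$.
So simple agents contribute at most $\frac1L\sum_ig_i$ in expectation.

Next, let $b\in N_\ell$ have $t_b\ge2$.
Independently of the marks and of the other goods, each good is offered at least once with probability
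\begin{equation}\label{eq:beta}
\beta:=1-e^{-kK/c}\le kK/c\le1/10.
\end{equation}
If $\sigma_b>u$ for some $u\in[\tau,1)$, then a binomial variable $J$ with parameters $t_bc$ and $(1-\beta)u$, which counts the never-offered goods in $A_b$ with mark at most $u$, is at most $t_b-1$.
Since $10e^{-0.8c\tau}\le1$,
\[
\Pr[\sigma_b>u]\le10^{t_b-1}\,\E[10^{-J}]\le\tfrac1{10}\big(10e^{-0.8cu}\big)^{t_b}\le10e^{-1.6cu}.
\]
Integrating gives $\E\big[(1+c(\sigma_b-\tau))\,\I[\sigma_b>\tau]\big]\le20e^{-1.6c\tau}$.
As $\tau\le1/2$, we have $(1-\tau)^c\ge e^{-1.4c\tau}$.
The expected contribution of $b$ is hence at most $20e^{-0.2c\tau}/n_\ell\le20e^{-c/(10k)}/n_\ell$, and $N_\ell$ contains at most $\alpha_\ell n_\ell$ such agents. \qed

\subsection{Proof of Lemma~\ref{lem:overshoot}}

Let $\mu_{ij}:=\E[\eta_{ij}(0)]$, which is the fraction of $N_i$ that is simple and approves $j$, and let $q_{ij}:=\E[\min\{\eta_{ij}(0),1\}]$.
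We first show that popular goods force fluctuations.

\begin{lemma}\label{lem:levelone}
For every $i$, we have $\sum_j\mu_{ij}^2\le12c\gamma_i$ and $\sum_jq_{ij}^2\le8\sqrt{kc}\,\gamma_i$.
\end{lemma}

\begin{proof}
We drop the index $i$ and write $\eta_j$ for $\eta_{ij}(0)$.
For $R\ge2$, put $a_j:=\E[\eta_j\,\I[X\le R]]$ and $r_j:=\E[\eta_j\,\I[X>R]]$.

View $\bar X:=\min\{X,R\}$ as a nonincreasing function of $S$.
Adding $j$ to $S$ lowers $X$ by $\eta_j$, so
\[
-\operatorname{Cov}(\bar X,\I[j\in S])=\tau\,\E\big[\bar X(S)-\bar X(S\cup\{j\})\big]\ge\tau a_j.
\]
The indicators $\I[j\in S]$ are independent, each with variance at most $\tau$, and $(\bar X-1)^2\le R\varphi(X)$.
Bessel's inequality yields $\tau\sum_ja_j^2\le\operatorname{Var}(\bar X)\le R\gamma$, and so $\sum_ja_j^2\le2kR\gamma$.
Furthermore, $\sum_j\eta_j=cX$, and $x\le2\varphi(x)$ for $x\ge2$, so $\sum_jr_j\le2c\gamma$.

We have $\mu_j=a_j+r_j$ and $r_j\le\E[X]\le1$.
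Taking $R=2$ gives $\sum_j\mu_j^2\le8k\gamma+4c\gamma\le12c\gamma$.
Since $\Pr[X>R]\le1/R$, we also have $q_j\le a_j+\min\{r_j,1/R\}$.
Hence $\sum_jq_j^2\le4kR\gamma+4c\gamma/R$, and we take $R=\sqrt{c/k}$.
\end{proof}

We split $V_i$ according to whether $\eta_{ij}(K)>L\pi_{ij}(K)$.
Let
\[
m_i(s):=\sum_j\eta_{ij}(s)\,\I[\eta_{ij}(s)>L\pi_{ij}(s)].
\]
This is nonincreasing in $s$, because $\eta_{ij}$ is nonincreasing and $\pi_{ij}$ is nondecreasing.
Each summand depends only on $S_i$ and the offers before $s$, and each good is offered to $i$ at rate $1/c$.
Therefore,
\[
g_i=\frac1c\int_0^K\E[m_i(s)]\,ds\ge\frac Kc\,\E[m_i(K)].
\]
If $Y_i\le8$, then $\eta_{ij}(K)\le8\min\{\eta_{ij}(0),1\}$ for every $j$.
It follows that
\begin{equation}\label{eq:V}
\E[V_i]\le\frac{8g_i}K+\frac{8L}c\sum_j\E\big[\min\{\eta_{ij}(0),1\}\,\pi_{ij}(K)\big].
\end{equation}

We next separate the two factors in the last expectation.
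Condition on the offers and on $j\notin S_i$; if $j\in S_i$, the first factor vanishes.
The first factor is a nonincreasing function of $S_i$, and we claim that the second is nondecreasing.
Indeed, for $b\in N_\ell$ with $\ell\ne i$, the quantity $H_{bj}(K)$ is nondecreasing in each mark $\xi_{\ell j'}$ with $j'\ne j$.
Given $S_i$, the marks of group $\ell$ are independent.
The mark $\xi_{\ell j'}$ is uniform on $(\tau+p,1]$ if $j'\in S_i$, and otherwise its law is a mixture of this law and a law on $[0,\tau+p]$.
Adding $j'$ to $S_i$ thus increases the mark stochastically, which proves the claim.
By Harris's inequality, a nonincreasing and a nondecreasing function of independent variables are nonpositively correlated.
Since $\eta_{ij}(0)$ does not depend on the offers, averaging over them gives
\begin{equation}\label{eq:harris}
\E\big[\min\{\eta_{ij}(0),1\}\,\pi_{ij}(K)\big]\le\frac{q_{ij}\,\E[\pi_{ij}(K)]}{1-\tau}\le2q_{ij}\,\E[\pi_{ij}(K)].
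\end{equation}

To bound the expected price, fix a simple agent $b\in N_\ell$ with $j\in A_b$, and let $D:=c(\sigma_{bj}(K)-\tau)$.
With $\beta$ as in \eqref{eq:beta}, for $0\le y<c(1-\tau)$ we have
\begin{align*}
\Pr[D>y]&=\big(1-(1-\beta)(\tau+y/c)\big)^{c-1}\\
&\le(1-\tau+\beta\tau)^{c-1}e^{-y/2}\le2e^{2K}(1-\tau)^ce^{-y/2},
\end{align*}
where we used $(c-1)(1-\beta)\ge c/2$ and $c\beta\tau/(1-\tau)\le2K$.
For larger $y$, the probability is zero.
The mark $\xi_{\ell j}$ and the offers of $j$ are independent of $D$.
Given $D>0$, the last indicator in $H_{bj}(K)$ therefore equals $1$ with probability at most $\tau+(D+K)/c\le(2+D)/k$.
An exponential variable $D'$ of mean $2$ satisfies $\E[(1+D')(2+D')]=16$, so the tail bound gives
\[
\E[H_{bj}(K)]\le\frac{32e^{2K}(1-\tau)^c}k,
\qquad\text{and hence}\qquad
\E[\pi_{ij}(K)]\le\frac{32e^{2K}}k\sum_\ell\mu_{\ell j}.
\]
Combining this with \eqref{eq:harris}, Lemma~\ref{lem:levelone}, and the Cauchy--Schwarz inequality, we get
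\begin{align*}
\sum_{i,j}\E\big[\min\{\eta_{ij}(0),1\}\,\pi_{ij}(K)\big]
&\le\frac{64e^{2K}}k\sum_{i,\ell}\sum_jq_{ij}\mu_{\ell j}\\
&\le\frac{640e^{2K}}k\,c\Big(\frac kc\Big)^{1/4}\sum_{i,\ell}\sqrt{\gamma_i\gamma_\ell}
\le640e^{2K}c\Big(\frac kc\Big)^{1/4}\sum_i\gamma_i.
\end{align*}
Summing \eqref{eq:V} over $i$ completes the proof. \qed

\end{document}
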